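\documentclass[11pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\1}{\mathbf 1}
\newcommand{\dd}{\,d}

\title[A short proof of uniqueness for 1D fractional equations]{A short proof of the uniqueness of positive solutions for a class of fractional Schr\"odinger equations in $\mathbb R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Jiang, Zeng and Zhou recently showed that $(-\Delta)^su+\lambda u=f(u)$ has
at most one positive solution in $H^s(\R)$, up to translations, when
$f(t)/t$ is increasing and an auxiliary function built from $f$ is concave.
We give a short, self-contained proof. It treats all $0<s<1$ at once, and it
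uses neither the second variation of the action nor any differentiability of
the solutions. The main step is a first-order computation along an
interpolation of level sets, which reduces to one integration by parts. The
proof also removes a strictness assumption, and so covers the equation
$(-\Delta)^{1/2}u+\lambda u=u^3$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

This paper concerns the problem
\begin{equation}\label{eq:main}
 (-\Delta)^su+\lambda u=f(u)\quad\text{in }\R,\qquad
 u\in H^s(\R),\qquad u>0\ \text{a.e.},
\end{equation}
with $0<s<1$ and $\lambda>0$. Its solutions are the profiles of standing
waves in fractional quantum mechanics \cite{Las}. For $s=1/2$ and $f(t)=t^2$
they are the solitary waves of the Benjamin--Ono equation \cite{Ben}. The
question is whether \eqref{eq:main} determines $u$ up to a translation.

When $s=1$, the equation is an autonomous ODE and conservation of energy
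answers the question. Among the nonlocal problems, the Benjamin--Ono case was
settled by Amick and Toland \cite{AT}, and Fall and Weth \cite{FW} extended
their result on $f(t)=t^2$ to $1/6<s<1$. Within the class of ground states,
uniqueness was proved for subcritical powers by Frank and Lenzmann \cite{FL}
and by Frank, Lenzmann and Silvestre \cite{FLS}, and for the logarithmic
nonlinearity in \cite{APZ}. Arbitrary positive solutions of a related
equation, with the operator $-\partial_x^2+(-\Delta)^s$ and $s\ge1/2$, are
treated in \cite{SZZ}.

Jiang, Zeng and Zhou \cite{JZZ} proved uniqueness among all positive
solutions of \eqref{eq:main} for a class of nonlinearities defined by a
concavity condition. They show that the action is convex along certain
curves, and deduce that every solution is a constrained minimizer. This
deduction is the laborious part of their proof. For $s\ge1/2$ it rests on a
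coercivity estimate for the second variation, uniform under perturbations of
the potential, which in turn needs $u\in C^\infty$, $u'<0$ on $(0,\infty)$
and $u''(0)<0$. For $s<1/2$ it rests on a second family of curves and on
$L^1$ and $L^\infty$ estimates near their endpoints. Our aim is to replace
both arguments by one elementary computation.

\medskip
\noindent\textit{Hypotheses.}
The nonlinearity is required to satisfy
\begin{equation}\label{f1}\tag{f1}
 f\in C([0,\infty))\cap C^1((0,\infty)),\qquad f(0)=0,
\end{equation}
\begin{equation}\label{f2}\tag{f2}
 \limsup_{t\to0^+}f'(t)<\lambda,\qquad tf'(t)>f(t)\quad(t>0).
\end{equation}
Put $g(t)=f(t)-\lambda t$. Given $\mu\ge0$ and $r\ge1$, let
\begin{equation*}
 \beta=1-\frac1r,\qquad b(h)=h^{-\beta}g(\mu+h^{1/r})\quad(h>0).
\end{equation*}
The last hypothesis is that $\mu$ and $r$ can be chosen so that
\begin{equation}\label{f3}\tag{f3}
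 r\le\frac1{1-s},\qquad g(\mu)\le0,\qquad
 b\text{ is concave on }(0,\infty).
\end{equation}

\begin{theorem}\label{thm:main}
Let $0<s<1$ and $\lambda>0$, and suppose that \eqref{f1}--\eqref{f3} hold.
Then any two solutions of \eqref{eq:main} are translates of each other.
\end{theorem}

This contains \cite[Theorem 1.1]{JZZ}. There $f$ is smooth on $(0,\infty)$,
and \eqref{f3} is assumed together with one of two sets of restrictions:
either $s<1/2$ and $\mu>0$; or $s\ge1/2$, $\mu=0$, $r\ge2$, and $b''<0$ in
case $r=1/(1-s)$. The last restriction excludes $s=1/2$, $f(t)=t^3$, for
which $\mu=0$ and $r=2$ give $b(h)=h-\lambda$. Theorem~\ref{thm:main}
applies to this case and yields the following.

\begin{corollary}
For $\lambda>0$, every positive solution in $H^{1/2}(\R)$ of
$(-\Delta)^{1/2}u+\lambda u=u^3$ is a translate of the ground state of
\cite{FL}.
\end{corollary}

Here is the idea of the proof. Let $T(v)=\|(-\Delta)^{s/2}v\|_2^2$, let $u$
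be a solution, and join $u$ to a competitor $v$ by a curve $v_\theta$,
$0\le\theta\le1$, along which $T$ is convex. Since $T$ is also a nonnegative
quadratic form, the equation gives
\begin{equation}\label{eq:idea}
 T(v)-T(u)\ge\frac{T(v_\theta)-T(u)}\theta
 \ge\frac2\theta\int_\R g(u)(v_\theta-u)\dd x.
\end{equation}
The last integral is local, and $v_\theta$ enters it linearly. It can
therefore be computed one level set at a time, in terms of the bounded $C^1$
function $W(x)=\int_0^xg(u)\dd y$. Letting $\theta\to0$ and integrating by
parts once, we find that the action of $v$ is at least that of $u$. We need
no continuity of the curve in any function space, and we never evaluate the
potential energy of $v_\theta$ for $0<\theta<1$.

The framework comes from earlier work. Height functions and their linear
interpolation are due to Delgadino, Yan and Yao \cite{DYY}, and Delgadino and
Vaughan \cite{DV} proved the convexity of $T$ along this interpolation in the
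case $r=1$, $\mu=0$. From \cite{JZZ} we take the splitting at the level
$\mu$, the expansion of $T$ into convex monomials, and the combination of
constrained minimality with maximality along rays. The second inequality in
\eqref{eq:idea} is also used there, for $s<1/2$. What we add is the
computation of Lemma~\ref{lem:variation}, the use of geometric means below
the level $\mu$, which lets one curve serve for every $s$, and a treatment of
the equality case that needs no strict concavity. All borrowed steps are
proved below. The nondegeneracy theorem of \cite{JZZ} is a separate result
and is not reproved here.

\smallskip
\noindent\textit{Organization of the paper.}
Section~\ref{sec:prelim} states the two facts about solutions that we need.
Section~\ref{sec:layers} defines the curve $v_\theta$ and shows that $T$ is
convex along it. Section~\ref{sec:variation} contains the first-order
computation, and Section~\ref{sec:proof} completes the proof of
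Theorem~\ref{thm:main}. The lemmas of Section~\ref{sec:prelim} are proved in
Appendix~\ref{app:prelim}.

\section{Preliminaries}\label{sec:prelim}

From now on \eqref{f1}--\eqref{f3} are in force. They imply that
$0\le\beta\le s$, that $g(t)/t$ is strictly increasing, that $g\le0$ on
$[0,\mu]$, and that for some $\delta,t_0>0$
\begin{equation}\label{eq:near-zero}
 g'\le-\delta\quad\text{on }(0,t_0].
\end{equation}
As in \cite{JZZ}, a solution of \eqref{eq:main} is required to satisfy
$f(u)\in L^1_{\rm loc}(\R)$, and the equation is understood in the sense of
distributions. With a suitable constant $c_s>0$,
\begin{equation}\label{eq:T}
 T(v)=\frac{c_s}2\iint_{\R^2}\frac{(v(x)-v(y))^2}{|x-y|^{1+2s}}\dd x\dd y,
\end{equation}
and $H^s(\R)$ consists of the $v\in L^2(\R)$ for which this integral is
finite \cite{DNPV}. We write $T(v,w)$ for the associated bilinear form, and
$C$ for positive constants.

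Let $\mathcal K$ be the set of continuous, nonnegative, even functions in
$H^s(\R)\cap L^1(\R)$ that are nonincreasing on $[0,\infty)$. For
$v\in\mathcal K$ put
\begin{equation*}
 S(v)=\frac12T(v)-\int_\R G(v)\dd x,\qquad
 \mathcal N(v)=\int_0^\infty(v-\mu)_+^r\dd x,
 \qquad\text{where }G(t)=\int_0^tg(\tau)\dd\tau.
\end{equation*}
Both are finite, because $v$ is bounded and integrable. For $M>0$ let
$\mathcal K_M=\{v\in\mathcal K:\mathcal N(v)=M\}$.

\begin{lemma}\label{lem:bounds}
Let $u$ solve \eqref{eq:main}. Then $u$ and $g(u)$ belong to
$L^1(\R)\cap L^\infty(\R)$, $u$ is uniformly continuous and vanishes at
infinity, and
\begin{equation}\label{eq:weak}
 T(u,\psi)=\int_\R g(u)\psi\dd x\qquad\text{for all }\psi\in H^s(\R).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:symmetry}
Every solution of \eqref{eq:main} has a translate $u\in\mathcal K$. For this
translate, $xg(u(x))$ is bounded.
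\end{lemma}

\section{Layer interpolation and convexity of the kinetic energy}\label{sec:layers}

Let $v\in\mathcal K_M$, so that $v(0)>\mu$. For $0<\tau<v(0)$ write
$\{v>\tau\}=(-X(\tau),X(\tau))$. The function $X$ is positive, nonincreasing
and right continuous, and $v(X(\tau))=\tau$. The map
\begin{equation*}
 h\longmapsto\int_0^hX(\mu+k^{1/r})\dd k
 =\int_0^\infty\min\{(v-\mu)_+^r,h\}\dd x
\end{equation*}
is a concave increasing homeomorphism of $[0,(v(0)-\mu)^r]$ onto $[0,M]$. Its
inverse $H$, the \emph{height function}, is convex and increasing, with
$H(0)=0$. We write $H'$ for its right derivative.

We label the levels of $v$ by $\xi\in I=(-\mu,M)$, setting
\begin{equation*}
 t(\xi)=\begin{cases}\mu+\xi,&\xi\le0,\\ \mu+H(\xi)^{1/r},&\xi>0,\end{cases}
 \qquad R(\xi)=X(t(\xi)),\qquad m(\xi)=t'(\xi).
\end{equation*}
If $\mu=0$, all statements about $(-\mu,0)$ are void. The map $t$ is an
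increasing, absolutely continuous bijection of $I$ onto $(0,v(0))$. We have
$m=1$ on $(-\mu,0)$, while $R=1/H'$ and $m=r^{-1}H^{-\beta}H'$ on $(0,M)$.
The layer cake formula and the substitution $\tau=t(\xi)$ give
\begin{align}
 v(x)&=\int_I\1_{\{|x|<R(\xi)\}}\,m(\xi)\dd\xi,\label{eq:layers}\\
 \frac12\|v\|_1&=\int_IRm\dd\xi
 =\int_{-\mu}^0R\dd\xi+\frac1r\int_0^MH^{-\beta}\dd\xi,\label{eq:L1}\\
 \frac12\int_\R G(v)\dd x&=\int_Ig(t)Rm\dd\xi
 =\int_{-\mu}^0g(\mu+\xi)R\dd\xi+\frac1r\int_0^Mb(H)\dd\xi.\label{eq:potential}
\end{align}
All these integrals converge absolutely, since $v\in L^1$ and $g$ is bounded
on $[0,v(0)]$.

Now take $v_0,v_1\in\mathcal K_M$, with data $H_i,R_i,m_i$. For
$0\le\theta\le1$ let $H_\theta=(1-\theta)H_0+\theta H_1$ and
\begin{equation*}
 (R_\theta,m_\theta)=\begin{cases}
 \bigl(R_0^{1-\theta}R_1^\theta,\ 1\bigr)&\text{on }(-\mu,0),\\[2pt]
 \bigl(1/H_\theta',\ r^{-1}H_\theta^{-\beta}H_\theta'\bigr)&\text{on }(0,M).
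 \end{cases}
\end{equation*}
Define $v_\theta$ by \eqref{eq:layers}, with $(R_\theta,m_\theta)$ in place
of $(R,m)$. Thus $R_\theta$ is a geometric mean of $R_0,R_1$ for $\xi<0$ and
a harmonic mean for $\xi>0$. The geometric mean is the larger of the two, so
$R_\theta$ is nonincreasing on $I\setminus\{0\}$. Moreover
$v_\theta\in L^1\cap L^\infty$, because
$\int_Im_\theta\dd\xi=\mu+H_\theta(M)^{1/r}$ and
$R_\theta m_\theta\le R_0m_0+R_1m_1$.

\begin{lemma}\label{lem:convex}
The function $\theta\mapsto T(v_\theta)$ is finite and convex on $[0,1]$. If
it is affine, then $v_1(x)=av_0(a^rx)$ for some $a>0$.
\end{lemma}

\begin{proof}
\emph{Step 1. A positive series.}
For $A\ge B>0$, the binomial series gives
\begin{equation*}
 \int_{|x|<B}\int_{|y|\ge A}\frac{dy\dd x}{|x-y|^{1+2s}}
 =\frac1{2s}\int_{-B}^B\bigl[(A-x)^{-2s}+(A+x)^{-2s}\bigr]\dd x
 =\sum_{k=0}^\infty d_kA^{-2s-2k}B^{2k+1}
\end{equation*}
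in $[0,\infty]$, where $d_k>0$ depends only on $k$ and $s$. Insert
\eqref{eq:layers} into \eqref{eq:T} and expand the square. For two layers
$\xi<\zeta$, with radii $A=R_\theta(\xi)\ge B=R_\theta(\zeta)$, the product of
the differences of the indicator functions is $1$ if one of $x,y$ lies in
$(-B,B)$ and the other lies outside $(-A,A)$. Otherwise it is $0$. By
Tonelli's theorem,
\begin{equation}\label{eq:series}
 T(v_\theta)=2c_s\sum_{k=0}^\infty d_k\iint_{\xi<\zeta}q_k\dd\xi\dd\zeta,
 \qquad
 q_k=R_\theta(\xi)^{-2s-2k}m_\theta(\xi)\,R_\theta(\zeta)^{2k+1}m_\theta(\zeta).
\end{equation}

\emph{Step 2. Each $q_k$ is convex in $\theta$.}
Dots denote derivatives in $\theta$. On $(-\mu,0)$, $\log R_\theta$ is affine
in $\theta$ and $m_\theta=1$. On $(0,M)$, the logarithm of
$R_\theta^{2k+1}m_\theta=r^{-1}(H_\theta')^{-2k}H_\theta^{-\beta}$ is convex
in $\theta$. Hence $q_k$ is log-convex, and so convex, when $\xi<0$.

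When $0<\xi<\zeta$, we have
$r^2q_k=L_0^{\alpha_0}\prod_{i=1}^3L_i^{-\alpha_i}$ with
\begin{equation*}
 (L_0,\dots,L_3)=\bigl(H_\theta'(\xi),H_\theta'(\zeta),H_\theta(\xi),H_\theta(\zeta)\bigr),
 \qquad(\alpha_0,\dots,\alpha_3)=(1+2s+2k,\,2k,\,\beta,\,\beta).
\end{equation*}
The $L_i$ are positive and affine in $\theta$. Put $\sigma_i=\dot L_i/L_i$
and $\sigma=\dot q_k/q_k=\alpha_0\sigma_0-\sum_{i=1}^3\alpha_i\sigma_i$.
Since $\alpha_0-1-\sum_{i=1}^3\alpha_i=2(s-\beta)\ge0$,
\begin{equation}\label{eq:squares}
 \frac{\ddot q_k}{q_k}
 =\sigma^2-\alpha_0\sigma_0^2+\sum_{i=1}^3\alpha_i\sigma_i^2
 =(\sigma-\sigma_0)^2+\sum_{i=1}^3\alpha_i(\sigma_i-\sigma_0)^2
 +2(s-\beta)\sigma_0^2\ge0.
\end{equation}
Thus $T(v_\theta)$ is convex, and it is finite because $T(v_0)$ and $T(v_1)$
are finite.

\emph{Step 3. The affine case.}
If $T(v_\theta)$ is affine, the nonnegative function
$q_1|_{\theta=0}+q_1|_{\theta=1}-2q_1|_{\theta=1/2}$ has integral zero. So
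$q_1$ is affine in $\theta$ for almost every pair $\xi<\zeta$. For
$0<\xi<\zeta$, \eqref{eq:squares} then gives $\sigma_1=\sigma_0$, which means
that $H_1'/H_0'$ takes the same value at $\xi$ and at $\zeta$. Hence
$H_1=a^rH_0$ for some $a>0$. If $\mu=0$, then $R_1=a^{-r}R_0$ and $m_1=am_0$,
and the claim follows from \eqref{eq:layers}. If $\mu>0$, consider also the
pairs $\xi<0<\zeta$. For these, $q_1$ is a positive multiple, independent of
$\theta$, of
\begin{equation*}
 \bigl(R_0(\xi)/R_1(\xi)\bigr)^{(2s+2)\theta}\,(1-\theta+\theta a^r)^{-2-\beta}.
\end{equation*}
This is affine only if $a=1$ and $R_1(\xi)=R_0(\xi)$, since a positive affine
function with convex logarithm is constant. So $v_1=v_0$ in this case.
\end{proof}

\section{The first variation along the interpolation}\label{sec:variation}

The following lemma is the only place where the concavity of $b$ is used,
apart from a growth bound in Appendix~\ref{app:prelim}.

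\begin{lemma}\label{lem:variation}
Let $u=v_0\in\mathcal K_M$ solve \eqref{eq:main}, and let
$v_1\in\mathcal K_M$. Then
\begin{equation*}
 \lim_{\theta\to0^+}\frac1\theta\int_\R g(u)(v_\theta-u)\dd x
 \ge\int_\R\bigl(G(v_1)-G(u)\bigr)\dd x.
\end{equation*}
\end{lemma}

\begin{proof}
For $x,y>0$ let
\begin{equation*}
 W(x)=\int_0^xg(u(z))\dd z,\qquad \Omega(y)=yW(1/y).
\end{equation*}
By Lemmas~\ref{lem:bounds} and~\ref{lem:symmetry}, $W$ is $C^1$, and both $W$
and $xW'$ are bounded. Hence $|\Omega(y)|\le Cy$, and
$\Omega'(y)=W(1/y)-y^{-1}W'(1/y)$ is bounded. By \eqref{eq:layers} and
Fubini's theorem,
\begin{equation}\label{eq:linear}
 \frac12\int_\R g(u)v_\theta\dd x
 =\int_{-\mu}^0W(R_\theta)\dd\xi
 +\frac1r\int_0^M\Omega(H_\theta')H_\theta^{-\beta}\dd\xi.
\end{equation}
We differentiate the two terms at $\theta=0^+$ and compare them with the two
terms of \eqref{eq:potential}. Below, $X$, $t$, $R=R_0$ and $H=H_0$ are the
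data of $u$. In particular, $W'(R)=g(t)$.

\emph{Step 1. The layers below $\mu$.}
On $(-\mu,0)$ we have $|\partial_\theta W(R_\theta)|\le C|\log(R_1/R_0)|$.
This bound is integrable, since each $R_i$ is integrable and at least
$R_i(0)>0$ there. Using $g\le0$ on $[0,\mu]$ and $\log y\le y-1$, we get
\begin{equation}\label{eq:lower}
 \frac d{d\theta}\Big|_{0^+}\int_{-\mu}^0W(R_\theta)\dd\xi
 =\int_{-\mu}^0g(\mu+\xi)R_0\log\frac{R_1}{R_0}\dd\xi
 \ge\int_{-\mu}^0g(\mu+\xi)(R_1-R_0)\dd\xi.
\end{equation}

\emph{Step 2. The layers above $\mu$.}
Let $\eta=H_1-H_0$. The $H_i$ are convex and vanish at $0$, so
$|\eta(\xi)|\le C\xi$. For $\theta\le1/2$ we have $H_\theta\ge H/2$, and
therefore
\begin{align*}
 \bigl|\Omega(H_\theta')H_\theta^{-\beta}-\Omega(H')H^{-\beta}\bigr|
 &\le|\Omega(H_\theta')-\Omega(H')|\,H_\theta^{-\beta}
 +|\Omega(H')|\,|H_\theta^{-\beta}-H^{-\beta}|\\
 &\le C\theta\bigl(|\eta'|H^{-\beta}+\beta\xi H^{-\beta-1}H'\bigr).
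\end{align*}
The last bracket is integrable on $(0,M)$. Indeed, $\eta'$ is integrable and
bounded on $(0,M/2)$, and $H^{-\beta}$ is integrable by \eqref{eq:L1} and
bounded on $(M/2,M)$. For the second summand, Tonelli's theorem gives
$\int_0^M\beta\xi H^{-\beta-1}H'\dd\xi\le\int_0^MH^{-\beta}\dd\xi$. By
dominated convergence,
\begin{equation}\label{eq:J}
 \frac d{d\theta}\Big|_{0^+}\int_0^M\Omega(H_\theta')H_\theta^{-\beta}\dd\xi
 =\int_0^MJ\dd\xi,\qquad
 J=H^{-\beta}Z\eta'-\beta H^{-\beta-1}\Omega(H')\eta,
\end{equation}
where $Z=\Omega'(H')=W(R)-Rg(t)$ is bounded.

\emph{Step 3. Integration by parts.}
By the layer cake formula,
\begin{equation*}
 Z(\xi)=\int_0^{R(\xi)}\bigl(g(u(x))-g(t(\xi))\bigr)\dd x
 =\int_{t(\xi)}^{u(0)}g'(\tau)X(\tau)\dd\tau
 =\frac1r\int_\xi^Mg'(t)H^{-\beta}\dd\zeta.
\end{equation*}
So $Z$ is $C^1$ on $(0,M)$, $Z'=-r^{-1}g'(t)H^{-\beta}$, and $Z(\xi)\to0$ as
$\xi\to M$. Since $b'(H)=r^{-1}g'(t)H^{-2\beta}-\beta g(t)H^{-\beta-1}$ and
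$H'Z+g(t)=\Omega(H')$, we obtain
\begin{equation*}
 (H^{-\beta}Z)'+b'(H)=-\beta H^{-\beta-1}\Omega(H')\quad\text{a.e. in }(0,M).
\end{equation*}
Inserting this into \eqref{eq:J} and using the concavity of $b$ gives
\begin{equation*}
 J=(H^{-\beta}Z\eta)'+b'(H)\eta\ge(H^{-\beta}Z\eta)'+b(H_1)-b(H_0).
\end{equation*}
The function $H^{-\beta}Z\eta$ is locally Lipschitz on $(0,M)$. It tends to
zero at $M$ because $Z$ does, and at $0$ because
$|\eta|H^{-\beta}\le C\xi H^{-\beta}\le C\int_0^\xi H^{-\beta}\dd\zeta$.
Consequently
\begin{equation}\label{eq:upper}
 \int_0^MJ\dd\xi\ge\int_0^M\bigl(b(H_1)-b(H_0)\bigr)\dd\xi.
\end{equation}
The lemma follows from \eqref{eq:linear}--\eqref{eq:upper} and
\eqref{eq:potential}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

\begin{lemma}\label{lem:min}
Let $u\in\mathcal K_M$ solve \eqref{eq:main}. Then $S(v)\ge S(u)$ for all
$v\in\mathcal K_M$. Equality implies that $v(x)=au(a^rx)$ for some $a>0$.
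\end{lemma}

\begin{proof}
Take $v_0=u$, $v_1=v$ and $j(\theta)=T(v_\theta)$. By Lemma~\ref{lem:convex},
$j$ is convex and $v_\theta\in H^s(\R)$. By \eqref{eq:weak},
\begin{equation*}
 j(\theta)-j(0)=T(v_\theta-u)+2T(u,v_\theta-u)
 \ge2\int_\R g(u)(v_\theta-u)\dd x.
\end{equation*}
Lemma~\ref{lem:variation} now gives
\begin{equation*}
 T(v)-T(u)=j(1)-j(0)\ge j'(0^+)\ge2\int_\R\bigl(G(v)-G(u)\bigr)\dd x,
\end{equation*}
that is, $S(v)\ge S(u)$. If equality holds, then $j(1)-j(0)=j'(0^+)$. So $j$
is affine, and the last assertion of Lemma~\ref{lem:convex} applies.
\end{proof}

\begin{lemma}\label{lem:ray}
Let $v\in\mathcal K$ solve \eqref{eq:main}. Then $S(cv)<S(v)$ for every
positive $c\ne1$.
\end{lemma}

\begin{proof}
As $g(t)/t$ is strictly increasing, for $t>0$ we have
\begin{equation*}
 G(ct)-G(t)=\int_1^ctg(yt)\dd y>\int_1^cy\,tg(t)\dd y=\frac{c^2-1}2\,tg(t).
\end{equation*}
Put $t=v(x)$, integrate, and use $\int_\R vg(v)\dd x=T(v)$.
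\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $u$ and $v$ be solutions, named so that $S(v)\le S(u)$ after both have
been translated into $\mathcal K$ by Lemma~\ref{lem:symmetry}. Since
$\int_\R ug(u)\dd x=T(u)>0$, the function $g$ is positive somewhere in
$(0,u(0)]$. The increasing function $g(t)/t$ is negative near $0$, so $g$ has
exactly one positive zero $t_\lambda$, and $\mu\le t_\lambda<u(0)$. In
particular $M=\mathcal N(u)>0$.

The function $c\mapsto\mathcal N(cv)$ is continuous, and it tends to $0$ as
$c\to0$ and to $\infty$ as $c\to\infty$. Choose $c>0$ with
$cv\in\mathcal K_M$. Lemmas~\ref{lem:min} and~\ref{lem:ray} give
\begin{equation*}
 S(u)\le S(cv)\le S(v)\le S(u).
\end{equation*}
Equality holds throughout, so $c=1$ and $v(x)=au(a^rx)$ for some $a>0$.
Comparing the equations for $u$ and $v$, we find $g(au)=a^{1+2sr}g(u)$ on
$\R$. At a point where $u=t_\lambda$ this reads $g(at_\lambda)=0$. Hence
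$a=1$ and $v=u$.
\end{proof}

\appendix
\section{Proofs of Lemmas~\ref{lem:bounds} and~\ref{lem:symmetry}}\label{app:prelim}

We use two classical facts. The first is the Sobolev embedding
$H^s(\R)\subset H^{s/2}(\R)\subset L^{2/(1-s)}(\R)$, see \cite{DNPV}. The
second is that $e^{-\tau(-\Delta)^s}$ is the convolution with a probability
density $P_\tau$, see \cite{BG}. Fourier inversion gives
$\|P_\tau\|_\infty\le C\tau^{-1/(2s)}$, so
$\|P_\tau\|_a\le C\tau^{-(1-1/a)/(2s)}$ for $1\le a<\infty$. With $\delta$ as
in \eqref{eq:near-zero}, the kernel
$\Gamma=\int_0^\infty e^{-\delta\tau}P_\tau\dd\tau$ of
$((-\Delta)^s+\delta)^{-1}$ is therefore nonnegative, and
\begin{equation}\label{eq:kernel}
 \Gamma\in L^a(\R)\qquad\text{if }0\le1-1/a<\min\{2s,1\}.
\end{equation}
The first proof below is a standard bootstrap, compare
\cite[Appendix C]{JZZ}.

\begin{proof}[Proof of Lemma~\ref{lem:bounds}]
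\emph{Step 1. Integrability.}
Let $p=(1+s)/(1-s)$, so that $2r-1\le p$ and $u\in L^{p+1}$. By concavity,
$b(h)\le C(1+h)$, and hence $g(t)\le C(t^{r-1}+t^{2r-1})$ for $t>0$. Together
with \eqref{eq:near-zero}, this gives
\begin{equation*}
 g(u)+\delta u\le z:=Cu^p\1_{\{u>t_0\}}\in L^1\cap L^{(p+1)/p}.
\end{equation*}
Thus $T(u,\psi)+\delta\int u\psi\le\int z\psi$ for $0\le\psi\in C_c^\infty$.
Both sides are continuous on $H^s$, so cutoff and mollification extend the
inequality to all $0\le\psi\in H^s$. Taking $\psi=\Gamma*\varphi$ with
$0\le\varphi\in C_c^\infty$ shows that $u\le\Gamma*z$. In particular
$u\in L^1$.

\emph{Step 2. Boundedness.}
Fix $0<\kappa<\min\{s,1-s\}$, and suppose that $u\in L^q$ with
$p+1\le q<\infty$. Since $u^{p-1}\in L^{1/s}$, H\"older's inequality gives
$z\in L^{q_1}$ with $1/q_1=s+1/q<1$. Apply \eqref{eq:kernel} with
$1-1/a=s+\min\{\kappa,1/q\}$. By Young's inequality,
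$u\le\Gamma*z\in L^{q_2}$ with $1/q_2=(1/q-\kappa)_+$. Finitely many such
steps lead to $u\in L^\infty$, and then $g(u)\in L^\infty$.

\emph{Step 3. The remaining assertions.}
Let $\chi_n(x)=\chi(x/n)$, where $\chi\in C_c^\infty$, $0\le\chi\le1$ and
$\chi(0)=1$. Then
$\int g(u)\chi_n=\int u\,(-\Delta)^s\chi_n=O(n^{-2s})$. Fatou's lemma,
applied to $(z-g(u))\chi_n\ge0$, shows that $g(u)\in L^1$. Hence
$g(u)\in L^2$, and \eqref{eq:weak} follows by density. Finally,
$u=\Gamma*(g(u)+\delta u)$ is the convolution of an integrable function with
a bounded one. So it is uniformly continuous and, being integrable, it
vanishes at infinity.
\end{proof}

The second proof is a weak form of the method of moving planes, in the spirit
of Jarohs and Weth \cite{JW}. Keeping the interaction between the positive
and negative parts makes a strong maximum principle unnecessary.

\begin{proof}[Proof of Lemma~\ref{lem:symmetry}]
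\emph{Step 1. An integral inequality.}
For $x,y>0$ let $K(x,y)=|x-y|^{-1-2s}-(x+y)^{-1-2s}>0$. If $w$ is odd, then
folding \eqref{eq:T} onto the first quadrant gives, as in
\cite[Section 7]{JZZ},
\begin{equation}\label{eq:odd}
 T(w)=c_s\int_0^\infty\!\!\int_0^\infty K(x,y)(w(x)-w(y))^2\dd x\dd y
 +\frac{2c_s}s\int_0^\infty\frac{w(x)^2}{x^{2s}}\dd x.
\end{equation}
Let $u$ be a solution and, for $\ell\in\R$, take
$w(x)=w_\ell(x)=u(\ell+x)-u(\ell-x)$. Write $w_\pm=\max\{\pm w,0\}$, and let
$\psi$ be the odd function equal to $w_+$ on $(0,\infty)$. By \eqref{eq:odd},
$\psi\in H^s$. The bilinear version of \eqref{eq:odd} and the inequality
$(w(x)-w(y))(w_+(x)-w_+(y))\ge w_+(x)w_-(y)+w_-(x)w_+(y)$ give
\begin{equation*}
 T(w,\psi)\ge2c_s\int_0^\infty w_+(x)
 \Bigl(\frac{w_+(x)}{sx^{2s}}+\int_0^\infty K(x,y)w_-(y)\dd y\Bigr)\dd x.
\end{equation*}
Choose $L$ with $u\le t_0$ on $[L,\infty)$, and $\Lambda>0$ with
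$g'\le\Lambda$ on $(0,\|u\|_\infty]$. By \eqref{eq:weak} and
\eqref{eq:near-zero},
\begin{equation*}
 T(w,\psi)=2\int_0^\infty\bigl[g(u(\ell+x))-g(u(\ell-x))\bigr]w_+\dd x
 \le2\Lambda\int_0^\infty\1_{\{x<L-\ell\}}w_+^2\dd x.
\end{equation*}
Therefore $\int_0^\infty w_+D_\ell\dd x\le0$, where
\begin{equation*}
 D_\ell(x)=\Bigl(\frac1{sx^{2s}}-\frac\Lambda{c_s}\1_{\{x<L-\ell\}}\Bigr)w_+(x)
 +\int_0^\infty K(x,y)w_-(y)\dd y.
\end{equation*}
Fix $d>0$ with $s\Lambda d^{2s}<c_s$. Outside $[d,L-\ell]$ we have $D_\ell>0$
wherever $w_+>0$. It follows that
\begin{equation}\label{eq:criterion}
 D_\ell>0\ \text{on }[d,L-\ell]\quad\Longrightarrow\quad
 w_\ell\le0\ \text{on }(0,\infty).
\end{equation}

\emph{Step 2. Moving the plane.}
For $\ell\ge L$ the interval in \eqref{eq:criterion} is empty. Let $\ell_*$
be the infimum of the $\ell$ such that $w_{\ell'}\le0$ on $(0,\infty)$ for all
$\ell'\ge\ell$. It is finite, since otherwise $u$ would be nonincreasing on
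$\R$ and could not vanish at $-\infty$. By continuity, $w_{\ell_*}\le0$ on
$(0,\infty)$.

Suppose that $w_{\ell_*}\not\equiv0$. Then $w_{\ell_*}\le-2\varepsilon<0$ on
some compact interval $E\subset(0,\infty)$ of positive length. The kernel $K$
has a positive lower bound $K_0$ on $[d,L-\ell_*+1]\times E$, and
$w_\ell\to w_{\ell_*}$ uniformly as $\ell\to\ell_*$. So, for $\ell$ close to
$\ell_*$,
\begin{equation*}
 D_\ell\ge K_0\varepsilon|E|-\frac\Lambda{c_s}\|w_\ell-w_{\ell_*}\|_\infty>0
 \quad\text{on }[d,L-\ell].
\end{equation*}
By \eqref{eq:criterion}, this contradicts the definition of $\ell_*$. Hence
$u$ is symmetric about $\ell_*$. For $\ell_*\le x<y$, the choice
$\ell=(x+y)/2$ gives $u(y)\le u(x)$. Thus $u(\ell_*+\cdot)\in\mathcal K$.

\emph{Step 3. The bound on $xg(u)$.}
Now let $u\in\mathcal K$, and choose $L>0$ with $u(L)\le t_0$. By
\eqref{eq:near-zero}, $-g(u)$ is nonnegative and nonincreasing on
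$[L,\infty)$. Hence $(x-L)|g(u(x))|\le\|g(u)\|_1$ for $x\ge L$. As $g(u)$ is
even and bounded, $xg(u(x))$ is bounded on $\R$.
\end{proof}

\end{document}
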